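\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ASR}{\textsc{Adapt SR}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\DNF}{\textsc{Max-DNF-SAT}}
\newcommand{\CNF}{\textsc{CNF-SAT}}

\title{Faster Adaptation of Stable Matchings\\ to Forced and Forbidden Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We are given a stable matching $M_1$ in a \textsc{Stable Roommates} instance with $2n$ agents and $m$ acceptable pairs, together with forced and forbidden pairs. The task is to find a stable matching that obeys these constraints and differs from $M_1$ in at most $k$ pairs. Boehmer and Heeger solved this problem in $\Oh((2^p+n)m)$ time, where $p$ is the number of forbidden pairs in~$M_1$.

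We solve it in $\Oh(m+2^{p/3}n+2^p\log n)$ time and polynomial space. In particular, adapting to forced pairs takes linear time. Lowering the base $2$ would do the same for \CNF{} with clauses of unbounded length, even if all preference lists have length at most three. We also prove fixed-parameter tractability for two smaller parameters. For $k/2-p$, the problem is equivalent to \VC, which gives a kernel with linearly many agents. The other parameter is at most $p$ and is zero for \textsc{Stable Marriage}, so that it covers both tractable cases of Boehmer and Heeger for strict preferences. For strong stability with ties, we obtain $\Oh(nm+2^p\log n)$ time.
\end{abstract}

\section{Introduction}

Nora coaches a rowing club that trains in two-seat boats. In spring, every rower ranked the possible crewmates, and Nora formed the crews according to a stable matching. By midseason, the stopwatch has told her things that the rankings did not: some crews are too slow and must be split, and two rowers from different boats ought to race together. She wants a stable matching that reflects this. A new crew needs weeks to find its rhythm, so she also wants to leave most boats untouched. Whenever she splits a crew, one of its two rowers moves up in their own ranking and the other moves down. Does she have to try all these choices, and go through all rankings again for each of them?

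Nora's task is the problem \textsc{Adapt SR to Forced and Forbidden Pairs} (\ASR{} for short) of Boehmer and Heeger~\cite{BH}. Its input contains a stable matching $M_1$, forced pairs $Q$, forbidden pairs $P$, and a bound $k$ on the symmetric difference between $M_1$ and the new stable matching. Throughout, there are $2n$ agents and $m$ acceptable pairs, $p:=|P\cap M_1|$, and $\Oh^*$ hides factors polynomial in the input size. The main theorem of~\cite{BH} states that \ASR{} is solvable in $\Oh(2^p nm)$ time, and its proof gives $\Oh((2^p+n)m)$. We know of no later improvement. We speed up this algorithm, determine what a smaller base would require, and replace both $p$ and $k$ by smaller parameters.

\paragraph{Related Work.}
Stable matchings go back to Gale and Shapley~\cite{GS}; see Gusfield and Irving~\cite{GI} for their structure. For strict preferences, the existence of a stable matching obeying forced and forbidden pairs can be decided efficiently~\cite{Dias,FIM}. Minimizing the number of violated constraints is NP-hard for roommates~\cite{CM}, and so is finding an egalitarian stable matching, even with lists of length three~\cite{CIM}. Boehmer and Heeger~\cite{BH} showed that \ASR{} is NP-hard, that its bipartite case is polynomial-time solvable, and that their algorithm extends to strong stability. Bredereck et al.~\cite{BCKLN} adapted a matching to changed preferences in $\Oh(2^kn^4)$ time. Recently, Cheng and Rosenbaum~\cite{CR} showed that finding a minimum-cost stable roommates matching is fixed-parameter tractable for the \emph{minimum crossing distance}, which measures how far the rotation poset is from that of a marriage instance. Their result covers general costs, but their parameter can be large even if $p=0$.

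Our starting point is Feder's description of stable matchings by a 2-CNF formula~\cite{Feder92,Feder94}, which Fleiner et al.~\cite{FIM} used for forbidden pairs. Choosing one direction for each forbidden pair is the idea of Boehmer and Heeger. Connections between weighted 2-SAT and \VC{} appear in~\cite{Feder92,GP,MNRS}.

Two manuscripts from October 2026~\cite{Ant,OAI} claim a subexponential algorithm for 3-SAT. This would refute the Exponential Time Hypothesis and its strong version for bounded clause length. We have not verified them, and none of our proofs uses them. Our lower bound starts from \CNF{} with \emph{unbounded} clause length. That this problem has no $\Oh^*((2-\varepsilon)^\nu)$-time algorithm for $\nu$ variables is among the hypotheses that Kundu et al.~\cite{KPSXZ} list as not known to be ruled out.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
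 & Boehmer and Heeger~\cite{BH} & This paper\\ \hline
Forced pairs only & $\Oh(nm)$ & $\Oh(m)$ (Th.~\ref{thm:main})\\
Parameter $p$ & $\Oh((2^p+n)m)$ & $\Oh(m+2^{p/3}n+2^p\log n)$ (Th.~\ref{thm:main})\\
Hardness & NP-hard & as hard as \CNF{} on $p$ variables (Co.~\ref{cor:sat})\\
Parameter $k$ & $\Oh^*(2^{k/2})$ & $\Oh^*(1.253^{k/2-p})$ and $\Oh^*(1.089^k)$ (Co.~\ref{cor:vc})\\
Parameter $t\le p$ & -- & $\Oh^*(5.36^t)$; $\Oh^*(2^t)$ given a separator of size $t$ (Th.~\ref{thm:sep})\\
Strong stability & $\Oh((2^p+m)\sqrt n\,m\log n)$ & $\Oh(nm+2^p\log n)$ (Th.~\ref{thm:ties})
\end{tabular}
\caption{Previous and new bounds. All rows but the last concern strict preferences.}
\label{tab}
\end{table}

\paragraph{Our Contributions.}
Table~\ref{tab} summarizes the results. We first show that \ASR{} with $p$ forbidden pairs can express the problem of satisfying as many conjunctions over $p$ variables as possible (Theorem~\ref{thm:hard}). Our main result (Theorem~\ref{thm:main}) reverses this reduction and then handles all $2^p$ choices together. The running time is $\Oh(m+n^{3/2}+2^p\log n)$, so the input size no longer multiplies the exponential term. For complete preference lists, it is linear as long as $p\le 2\log_2 n-\log_2\log_2 n$.

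Next, we turn to smaller parameters. Every solution breaks the $p$ forbidden pairs of $M_1$, so it may break only $\kappa:=\lfloor k/2\rfloor-p$ further pairs. With parameter $\kappa$, the problem is equivalent to \VC{} with the same budget (Theorem~\ref{thm:vc}). Our second parameter $t$ is the number of acceptable pairs whose deletion separates the forbidden pairs of $M_1$ from all odd cycles. It is at most $p$ and is zero for bipartite instances, and \ASR{} is fixed-parameter tractable with respect to it (Theorem~\ref{thm:sep}). Finally, we carry the results for $p$ and $\kappa$ over to strong stability (Theorem~\ref{thm:ties}). The proof of one lemma, marked by $(\star)$, is in the appendix.

\section{Preliminaries}

An instance of \textsc{Stable Roommates} (SR) has a set $A$ of agents and an \emph{acceptability graph} $G$ on~$A$, whose edges are the acceptable pairs. Each agent $a$ orders its $d_a$ neighbors strictly; in \textsc{SR with Ties}, the order is weak. The \emph{rank} $\rk_a(b)$ is one plus the number of agents that $a$ strictly prefers to $b$. We write $M(a)$ for the partner of $a$ in a matching $M$, and being unmatched is worse than having any partner. An acceptable pair $\{a,b\}$ \emph{blocks} $M$ if one of its agents strictly prefers, and the other weakly prefers, this pair to its situation in $M$. A matching without blocking pairs is \emph{stable}. With ties, this is strong stability. A pair is \emph{stable} if some stable matching contains it. Preferences are strict unless stated otherwise.

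\begin{center}
\begin{minipage}{0.9\linewidth}
\textsc{Adapt SR to Forced and Forbidden Pairs} (\ASR)\\
\textbf{Input:} An SR instance, a stable matching $M_1$, sets $Q$ and $P$ of acceptable pairs, and an integer $k$.\\
\textbf{Question:} Does some stable matching $M$ with $Q\subseteq M$ and $M\cap P=\emptyset$ satisfy $|M_1\triangle M|\le k$?
\end{minipage}
\end{center}

A stable matching that contains $Q$ and avoids $P$ is a \emph{solution}. Running times refer to a RAM with words of $\Oh(\log m)$ bits. We recall a standard fact~\cite{GI,Manlove} with its short proof.

\begin{lemma}\label{lem:opp}
Let $M$ and $N$ be stable matchings, where ties are allowed. They match the same agents. For $\{a,b\}\in N$, agent $a$ strictly prefers $M(a)$ to $b$ if and only if $b$ strictly prefers $a$ to $M(b)$.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be the sets of agents who strictly prefer $M$ and $N$, respectively. Each $b\in Y$ has a partner $a$ in $N$, and $a\in X$ because $\{a,b\}$ does not block $M$. So $N$ maps $Y$ injectively into~$X$, and symmetrically $M$ maps $X$ injectively into $Y$. Both maps are therefore bijections, which gives both statements.
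\end{proof}

We delete agents with empty lists. As in~\cite{BH}, we give each agent left unmatched by $M_1$ a new private last choice and add this pair to $M_1$. By Lemma~\ref{lem:opp}, this only adds the same pairs to every stable matching. We may thus assume that all stable matchings are complete and that $2\le n\le m$. Then $|M_1\triangle M|=2(n-|M_1\cap M|)$ for every stable matching $M$.

\section{Stable Roommates}

Section~\ref{sec:hard} proves the lower bound, and Section~\ref{sec:alg} gives the main algorithm. Sections~\ref{sec:vc} and~\ref{sec:sep} treat the parameters $\kappa$ and $t$.

\subsection{Hardness of Improving the Base Two}\label{sec:hard}

In \DNF, we are given a list of $s$ \emph{terms} (conjunctions of literals, of any length) over $\nu$ variables and an integer $h$. We ask whether some assignment satisfies at least $h$ terms.

\begin{theorem}\label{thm:hard}
There is a polynomial-time reduction from \DNF{} to \ASR{} in which $Q=\emptyset$, $P\subseteq M_1$, $|P|=\nu$, and every preference list has length at most three.
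\end{theorem}
\begin{proof}
We may assume that no term contains a variable twice. Let $L:=\max\{\nu,s,2\}$. For each literal $\ell$, create agents $f^\ell$ and $u^\ell_i,v^\ell_i$ for $1\le i\le L$, and write $u_0^\ell:=f^\ell$ and $v_{L+1}^\ell:=f^{\bar\ell}$. For each term~$T$, create agents $c^T_j,d^T_j$ for $j\in\mathbb Z_L$. Whenever $\bar\ell\in T$, make one pair $\{u_i^\ell,c_j^T\}$ with $1\le i\le L$ acceptable and call it a \emph{link}. By the choice of $L$, the links can be chosen pairwise disjoint. The preferences are as follows, where $*$ is the agent's link partner, if it has one, and $1\le i\le L$:
\begin{align*}
f^\ell&: u_L^{\bar\ell}\succ f^{\bar\ell}\succ v_1^\ell, &
u_i^\ell&: v_i^\ell\succ *\succ v_{i+1}^\ell, &
v_i^\ell&: u_{i-1}^\ell\succ u_i^\ell,\\
&& c_j^T&: d_{j-1}^T\succ *\succ d_j^T, &
d_j^T&: c_j^T\succ c_{j+1}^T.
\end{align*}
Let $P$ consist of the pairs $\{f^\ell,f^{\bar\ell}\}$, and let $M_1$ consist of $P$ and all pairs $\{u_i^\ell,v_i^\ell\}$ and $\{c_j^T,d_j^T\}$. Set $k:=2\nu(L+1)+2(s-h)L$. In $M_1$, all $u_i^\ell$ with $i\ge1$ and all $d_j^T$ have their first choice. The only acceptable pairs outside $M_1$ that avoid these agents are the pairs $\{f^\ell,v_1^\ell\}$, and $f^\ell$ prefers its partner. So $M_1$ is stable.

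A matching \emph{switches} a literal $\ell$ if it contains $\{u_i^\ell,v_{i+1}^\ell\}$ for all $0\le i\le L$. It switches a term $T$ if it contains all pairs $\{c_j^T,d_{j-1}^T\}$. This breaks $L+1$ and $L$ pairs of $M_1$, respectively.

$(\Rightarrow)$ Take an assignment that satisfies at least $h$ terms. Starting from $M_1$, switch the true literals and the unsatisfied terms. The result avoids $P$ and has distance at most $k$ from $M_1$. If $\ell$ is true, then $v_1^\ell,\dots,v_{L+1}^\ell$ and $u_1^{\bar\ell},\dots,u_L^{\bar\ell}$ have their first choice, and these agents meet every acceptable pair inside the gadget of this variable. In the gadget of a term, all $c$-agents or all $d$-agents have their first choice. For a link $\{u_i^\ell,c_j^T\}$, either $\ell$ is false and $u_i^\ell$ has its first choice, or $T$ is unsatisfied and $c_j^T$ has its first choice. So no pair blocks.

$(\Leftarrow)$ Let $M$ be a solution within distance $k$. It is complete by Lemma~\ref{lem:opp}. Suppose that $M(u_i^\ell)\ne v_i^\ell$ for some $i\ge1$. Then $M(v_i^\ell)=u_{i-1}^\ell$, and repeating this argument gives $M(v_1^\ell)=f^\ell$. As $\{f^\ell,f^{\bar\ell}\}$ does not block, $M(f^{\bar\ell})=u_L^\ell$. Descending once more, now from $i=L$, shows that $M$ switches $\ell$. In particular, $M$ contains no link, so every term is either switched or matched as in $M_1$.

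Since $M(f^\ell)\in\{v_1^\ell,u_L^{\bar\ell}\}$, exactly one of $\ell$ and $\bar\ell$ is switched. Make the switched literals true. An unsatisfied term $T$ contains $\bar\ell$ for some switched $\ell$, and the corresponding link blocks unless $T$ is switched. By the choice of $k$, at most $s-h$ terms are switched.
\end{proof}

\begin{corollary}\label{cor:sat}
Let $c>1$. If \ASR{} is solvable in $\Oh^*(c^p)$ time, then \CNF{} is solvable in $\Oh^*(c^\nu)$ time. Moreover, \ASR{} has no polynomial kernel with respect to $|P|+|Q|$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Both statements hold already for lists of length at most three.
\end{corollary}
\begin{proof}
Replace each clause $\ell_1\vee\dots\vee\ell_j$ by the terms $\bar\ell_1\wedge\dots\wedge\bar\ell_{i-1}\wedge\ell_i$ for $1\le i\le j$. An assignment satisfies one of these terms if it satisfies the clause, and none otherwise. Let $h$ be the number of clauses and apply Theorem~\ref{thm:hard}. The second statement follows because \CNF{} cannot be compressed to size polynomial in $\nu$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$~\cite{DvM}.
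\end{proof}

\subsection{A Faster Algorithm for Adapt SR}\label{sec:alg}

\subsubsection{Stable Matchings as a 2-CNF Formula}

We derive a version of Feder's formula that can be built without the rotation poset of the roommates instance. The \emph{double instance} (cf.~\cite{DM,Kunysz}) is the marriage instance with a man $a'$ and a woman $a''$ for each $a\in A$. Both rank the copies on the other side as $a$ ranks the originals. Let $E^*$ be the set of pairs $\{a,b\}$ such that $\{a',b''\}$ is a stable pair of the double instance. By symmetry, the order of $a$ and $b$ is irrelevant. For strict preferences, all stable pairs of a marriage instance can be found in time linear in the total length of the lists (\cite{Gusfield}; see also~\cite[Chapter~3]{GI}). So $E^*$ is computable in $\Oh(m)$ time.

The \emph{rank function} of a complete matching $M$ is $r(a):=\rk_a(M(a))$. Let $r_1$ be that of $M_1$. Consider the following conditions on a function $r$, where (C2) and (C3) apply to both orders of each pair:
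\begin{enumerate}[label=(C\arabic*),itemsep=0pt]
\item For each $a\in A$, we have $r(a)=\rk_a(b)$ for some $\{a,b\}\in E^*$.
\item For each acceptable pair $\{a,b\}$, if $r(a)>\rk_a(b)$, then $r(b)<\rk_b(a)$.
\item For each $\{a,b\}\in E^*$, if $r(a)<\rk_a(b)$, then $r(b)>\rk_b(a)$.
\end{enumerate}
Conditions (C2) and (C3) imply that
\begin{equation}\label{eq:tight}
r(a)=\rk_a(b)\iff r(b)=\rk_b(a)\qquad\text{for all }\{a,b\}\in E^*.
\end{equation}

\begin{lemma}\label{lem:rank}
Even with ties, each stable matching is a subset of $E^*$ and its rank function satisfies (C1)--(C3). For strict preferences, each function satisfying (C1)--(C3) is the rank function of a stable matching.
\end{lemma}
\begin{proof}
If $M$ is stable, then $\widetilde M:=\{\{a',M(a)''\}\mid a\in A\}$ is stable in the double instance. Thus $M\subseteq E^*$, which gives (C1). Condition (C2) says that no pair blocks. For (C3), apply Lemma~\ref{lem:opp} to $\widetilde M$ and a stable matching containing $\{a',b''\}$. Conversely, for strict preferences, (C1) assigns a unique partner to each agent. This is a matching by~\eqref{eq:tight}, and it is stable by (C2).
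\end{proof}

For $a\in A$ and $0\le i\le d_a$, let the variable $x_{a,i}$ express $r(a)\le i$. The clauses $\neg x_{a,0}$, $x_{a,d_a}$, and $x_{a,i-1}\to x_{a,i}$ ensure that an assignment encodes a function. Condition (C1) becomes the clause $x_{a,i}\to x_{a,i-1}$ for each excluded value $i$. Each implication in (C2) and (C3) is one binary clause. For each acceptable pair $e$, designate one of its agents. If $e=\{a,b\}$ with $a$ designated and $i=\rk_a(b)$, define the literals
\[
e^\uparrow:=x_{a,i-1}\qquad\text{and}\qquad e^\downarrow:=\neg x_{a,i}.
\]
They say that $a$ is matched better and worse than $b$, respectively. Add the unit clauses $\neg e^\uparrow$ and $\neg e^\downarrow$ for each $e\in Q$, and the clause $e^\uparrow\vee e^\downarrow$ for each $e\in P$. Call the resulting formula $\Phi$. It has $\Oh(m)$ clauses.

Let $\alpha_1$ be the assignment encoding $r_1$, and let $K:=M_1\setminus P$. An assignment \emph{keeps} a pair $e$ if it makes $e^\uparrow$ and $e^\downarrow$ false. Lemma~\ref{lem:rank} gives the following two properties.
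\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item A solution exists if and only if $\Phi$ is satisfiable. In that case, the maximum of $|M\cap M_1|$ over all solutions $M$ equals the maximum number of pairs of $K$ kept by a model of $\Phi$.
\item The only binary clauses violated by $\alpha_1$ are the clauses $e^\uparrow\vee e^\downarrow$ with $e\in P\cap M_1$.
\end{enumerate}

\subsubsection{High-Level Idea and Useful Lemmas}

Choose one literal from each clause in (F2). Propagating these choices gives the best solution that follows them. A pair of $M_1$ survives unless a \emph{single} choice, or a unit clause, already destroys it. The choices under which it survives therefore form a subcube of $\{0,1\}^p$, and it remains to find a point that lies in as many of these subcubes as possible.

The \emph{implication digraph}~\cite{APT} of a 2-CNF formula has the literals as vertices and the arcs $(\neg u,v)$ and $(\neg v,u)$ for each binary clause $u\vee v$. Let $U$ be the set of literals that form unit clauses. For a set $S$ of literals, let $R(S)$ be the set of literals reachable from $S\cup U$, including $S\cup U$ itself. We call $S$ \emph{consistent} if $R(S)$ contains no literal together with its negation. The following facts are standard.

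\begin{lemma}\label{lem:prop}
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Every model that makes $S$ true makes $R(S)$ true.
\item Suppose that $\emptyset$ is consistent. Then $S$ is inconsistent if and only if $\neg v\in R(\{u\})$ for some, possibly equal, $u,v\in S$.
\item Let $S$ be consistent, and let the assignment $\beta$ satisfy every binary clause that has no literal in $R(S)$. Setting $R(S)$ to true and all other variables as in $\beta$ gives a model.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) and the ``if'' direction of (ii) are immediate. For the converse, let $u,v\in S\cup U$ reach $w$ and $\neg w$, respectively. By the symmetry of the digraph, $u$ reaches $\neg v$ and $v$ reaches $\neg u$. They are not both in $U$, so assume $v\in S$. If $u\in S$, we are done. Otherwise, $\neg v\in R(\emptyset)\subseteq R(\{v\})$.

For (iii), only clauses $u\vee v$ with $u,v\notin R(S)$ need checking. Here $\neg u\notin R(S)$, as otherwise $v\in R(S)$, and likewise $\neg v\notin R(S)$. So the clause is evaluated as under $\beta$.
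\end{proof}

A \emph{subcube} of $\{0,1\}^p$ is obtained by fixing some coordinates. Given weighted subcubes, the \emph{depth} of a point is the total weight of the subcubes containing it. The three-way expansion in the next proof is folklore; we know it from the programming task ``Snake Escaping''~\cite{JOI}. See Ye~\cite{Ye} for recent work on the underlying partial match problem.

\begin{lemma}\label{lem:cube}
Given $s\ge\max\{p,2\}$ subcubes of $\{0,1\}^p$ with integer weights of absolute value $s^{\Oh(1)}$, a point of maximum depth can be found in $\Oh(2^{p/3}s+2^p\log s)$ time and $s^{\Oh(1)}$ space.
\end{lemma}
\begin{proof}
Let $q:=\min\{p,\lceil\frac32\log_2 s\rceil\}$. We first compute the depths of all points for at most $s$ subcubes of $\{0,1\}^q$. Identify points with sets $X\subseteq\{1,\dots,q\}$, and let $\overline X$ be the complement of $X$. For a subcube, let $Z$, $I$, and $F$ be the sets of coordinates that are fixed to $0$, fixed to $1$, and free. Its indicator function equals each of
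\[
\sum_{Y\subseteq F}[X=I\cup Y],\qquad
\sum_{Y\subseteq Z}(-1)^{|Y|}[I\cup Y\subseteq X],\qquad
\sum_{Y\subseteq I}(-1)^{|Y|}[Z\cup Y\subseteq \overline X].
\]
One of these sums has at most $2^{q/3}$ terms. Add its coefficients, multiplied by the weight of the subcube, to a table $g_1$, $g_2$, or $g_3$, respectively. Each table is indexed by the subsets of $\{1,\dots,q\}$. Afterwards, the depth of $X$ is
\[
g_1(X)+\sum_{W\subseteq X}g_2(W)+\sum_{W\subseteq\overline X}g_3(W).
\]
Yates's algorithm~\cite{Yates}, which sums along one coordinate at a time, computes these values for all $X$ with $\Oh(q2^q)$ additions. All sets and numbers fit into $\Oh(1)$ words, so the total time is $\Oh(2^{q/3}s+q2^q)$.

If $q=p$, we are done. Otherwise $s\le 2^{2q/3}$. Branch depth-first on the first $p-q$ coordinates, discarding at each node, in $\Oh(s)$ time, the subcubes that contradict the last choice. At each of the $2^{p-q}$ leaves, run the procedure above in $\Oh(q2^q)$ time. This takes $\Oh(q2^p)$ time and polynomial space.
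\end{proof}

\subsubsection{The Algorithm}

\begin{theorem}\label{thm:main}
\ASR{} can be solved in $\Oh(m+2^{p/3}n+2^p\log n)$ time and polynomial space. In particular, it can be solved in $\Oh(m+n^{3/2}+2^p\log n)$ time.
\end{theorem}
\begin{proof}
Write $P\cap M_1=\{e_1,\dots,e_p\}$ and call the literals $e_i^\uparrow$ and $e_i^\downarrow$ \emph{choices}. For $z\in\{0,1\}^p$, let $S_z$ contain $e_i^\uparrow$ if $z_i=1$ and $e_i^\downarrow$ if $z_i=0$.

\paragraph{The Algorithm.}
\begin{enumerate}[itemsep=0pt]
\item Build $\Phi$ and compute $R(\emptyset)$. Reject if $\emptyset$ is inconsistent.
\item For each literal $w$, compute the set of choices from which $w$ is reachable.
\item For each $e\in K$ with $e^\uparrow,e^\downarrow\notin R(\emptyset)$, form the set of all $z$ such that no choice in $S_z$ reaches $e^\uparrow$ or $e^\downarrow$. This set is empty or a subcube. In the latter case, give it weight $1$.
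\item For all choices $u,v$ with $\neg v\in R(\{u\})$, form the set of all $z$ with $u,v\in S_z$. If it is nonempty, give this subcube weight $-(n+1)$.
\item Find a point $z$ of maximum depth. Reject if its depth is negative. Otherwise, let $\alpha_z$ arise from $\alpha_1$ by setting $R(S_z)$ to true. The matching encoded by $\alpha_z$ is a closest solution; compare its distance with $k$.
\end{enumerate}

\paragraph{Proof of Correctness.}
A rejection in Step~1 is correct by Lemma~\ref{lem:prop}(i). By Lemma~\ref{lem:prop}(ii), $S_z$ is inconsistent exactly if $z$ lies in a subcube from Step~4. As $|K|\le n$, this holds exactly if $z$ has negative depth.

Let $S_z$ be consistent. By (F2), every binary clause violated by $\alpha_1$ has a literal in $S_z$. So $\alpha_z$ is a model by Lemma~\ref{lem:prop}(iii). Since $\alpha_1$ keeps every $e\in K$, the model $\alpha_z$ keeps $e$ exactly if $e^\uparrow,e^\downarrow\notin R(S_z)$. Hence the depth of $z$ is the number of pairs of $K$ kept by $\alpha_z$.

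Conversely, every model $\alpha$ makes some $S_z$ true. By Lemma~\ref{lem:prop}(i), this $S_z$ is consistent, and every pair of $K$ kept by $\alpha$ is kept by $\alpha_z$. Correctness now follows from (F1).

\paragraph{Running Time.}
Step~1 and the construction of $\alpha_z$ take $\Oh(m)$ time. For Step~2, contract the strongly connected components and propagate $2p$-bit vectors in topological order. This takes $\Oh(m)$ time if $p\le2\log_2m$, and $\Oh(pm)\subseteq\Oh(2^p)$ time otherwise. Steps~3 and~4 produce at most $s:=n+4p^2$ subcubes in $\Oh((p+1)s)$ time. After padding with subcubes of weight zero, Lemma~\ref{lem:cube} performs Step~5 in $\Oh(2^{p/3}n+2^p\log n)$ time. Finally, $2^{p/3}n\le\max\{2^p,n^{3/2}\}$.
\end{proof}

Together with Theorem~\ref{thm:hard}, the proof identifies the best possible base.

\begin{corollary}\label{cor:equiv}
For every $c>1$, \ASR{} is solvable in $\Oh^*(c^p)$ time if and only if \DNF{} is solvable in $\Oh^*(c^\nu)$ time.
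\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:hard}. For the other, view subcubes as terms. The complement of a subcube from Step~4 is a disjoint union of at most two subcubes. Replacing it by $n+1$ unit-weight copies of each of these raises all depths by $n+1$.
\end{proof}

\subsection{Equivalence to Vertex Cover}\label{sec:vc}

Recall that $\kappa=\lfloor k/2\rfloor-p$. In part~(a) below, we eliminate all variables of $\Phi$ that do not describe a pair of $K$. This is similar in spirit to the reduction of Misra et al.~\cite{MNRS} from \textsc{Min Ones 2-SAT} to \VC.

\begin{theorem}\label{thm:vc}
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item In $\Oh(nm)$ time, an instance of \ASR{} can be rejected correctly or reduced to an instance of \VC{} with budget at most $\kappa$.
\item In polynomial time, an instance $(H,h)$ of \VC{} can be reduced to an instance of \ASR{} with $8|V(H)|$ agents and $\kappa=h$.
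\end{enumerate}
\end{theorem}
\begin{proof}
(a) Reject if $\Phi$ is unsatisfiable. Otherwise, Lemma~\ref{lem:prop}(i) and~(iii), with $\beta$ any model, show that a set of literals is true in some model exactly if it is consistent. For $e\in K$, let $T_e:=\{\neg e^\uparrow,\neg e^\downarrow\}$. Let $H$ be the graph on $K':=\{e\in K\mid T_e\text{ is consistent}\}$ in which $e$ and $f$ are adjacent if $T_e\cup T_f$ is inconsistent. By Lemma~\ref{lem:prop}(ii), $H$ can be built with at most $2n$ searches in the implication digraph. By the same statement, some model keeps all pairs of a set $F\subseteq K$ exactly if $F$ is an independent set of $H$.

By (F1), we thus have a yes-instance exactly if $H$ has a vertex cover of size at most $\lfloor k/2\rfloor-(n-|K'|)$. This is at most $\kappa$, since $|K'|\le n-p$. We reject if it is negative.

(b) For each $v\in V(H)$, create agents $a_1^v,\dots,a_4^v,b_1^v,\dots,b_4^v$. We omit the superscript $v$, and $*$ lists the agents $b_1^w$ for all neighbors $w$ of $v$ in any order:
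\begin{align*}
a_1&:b_2\succ b_1\succ b_3, & a_2&:b_3\succ b_2\succ b_4, & a_3&:b_1\succ b_3\succ b_2, & a_4&:b_4\succ b_1,\\
b_1&:a_4\succ a_1\succ *\succ a_3, & b_2&:a_3\succ a_2\succ a_1, & b_3&:a_1\succ a_3\succ a_2, & b_4&:a_2\succ a_4.
\end{align*}
Let $M_1$ consist of all pairs $\{a_i,b_i\}$, and forbid those with $i\le3$. Set $Q:=\emptyset$ and $k:=2(3|V(H)|+h)$, so that $\kappa=h$. Each acceptable pair outside $M_1$ either joins two $b_1$-agents, who both prefer their partners, or is the last choice of one of its agents. So $M_1$ is stable.

A solution is complete, and the $a$-agents accept only $b$-agents of their own gadget. Hence it matches each gadget internally. Without its forbidden pairs, a gadget is a cycle of length eight, with the two perfect matchings
\[
M^{\mathrm{out}}=\{a_1b_2,\,a_2b_3,\,a_3b_1,\,a_4b_4\}\quad\text{and}\quad
M^{\mathrm{in}}=\{a_1b_3,\,a_2b_4,\,a_3b_2,\,a_4b_1\}.
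\]
All $a$-agents have their first choice in $M^{\mathrm{out}}$, and all $b$-agents do in $M^{\mathrm{in}}$. So no pair inside a gadget blocks. A pair $\{b_1^v,b_1^w\}$ blocks exactly if both gadgets use $M^{\mathrm{out}}$. Solutions thus correspond to vertex covers $C$, formed by the gadgets that use $M^{\mathrm{in}}$. The solution for $C$ breaks $3|V(H)|+|C|$ pairs of $M_1$.
\end{proof}

\begin{corollary}\label{cor:vc}
\ASR{} can be solved in $\Oh^*(1.25284^\kappa)$ time and in $\Oh^*(1.089^k)$ time, and it has a kernel with $16\kappa+\Oh(1)$ agents. If 3-SAT is solvable in subexponential time, then \ASR{} is solvable in $\Oh^*(2^{\varepsilon\kappa})$ time for every $\varepsilon>0$.
\end{corollary}
\begin{proof}
\VC{} with budget $h$ is solvable in $\Oh^*(1.25284^h)$ time~\cite{HN}. For the second bound, use Theorem~\ref{thm:main} if $p\le0.1227k$, and the first bound otherwise. For the kernel, apply part~(a), then the kernel with at most $2h$ vertices that follows from~\cite{NT}, and then part~(b). Finally, a subexponential algorithm for 3-SAT yields one for \VC{} in terms of the number of vertices~\cite{IPZ}. We run it on the graph with at most $2\kappa$ vertices.
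\end{proof}

If the claims of~\cite{Ant,OAI} hold, the parameters $k$ and $p$ thus behave differently. The problem is then subexponential in $k$, whereas an effectively subexponential algorithm in $p$ would imply $\mathrm{FPT}=\mathrm{W[1]}$ by the reduction of Corollary~\ref{cor:sat} and~\cite[Proposition~A.1]{KPSXZ}.

\begin{remark}
Part~(a) does not use (F2), so it also applies to the problem of Bredereck et al.~\cite{BCKLN}, in which $P=Q=\emptyset$ but $M_1$ need not be stable. Build $\Phi$ using any stable matching for the padding, let $\sigma$ be the size of that matching before padding, and let $K$ consist of the acceptable pairs of $M_1$. The pairs of $K'$ are disjoint and stable, so $|K'|\le\min\{|M_1|,\sigma\}$. If $H$ has vertex cover number $\tau$, the minimum distance is $|M_1|+\sigma-2|K'|+2\tau$, so the budget is at most $k/2$. This improves their $\Oh^*(2^k)$ bound to $\Oh^*(1.12^k)$.
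\end{remark}

\subsection{Separating Forbidden Pairs from Odd Cycles}\label{sec:sep}

A set $D$ of acceptable pairs is a \emph{separator} if every connected component of $G-D$ that contains a pair of $(P\cap M_1)\setminus D$ is bipartite. Let $t$ be the minimum size of a separator. The set $P\cap M_1$ is a separator, and so is every set whose deletion makes $G$ bipartite. But $t$ can be far smaller than either. For example, $t\le1$ if one bridge joins a bipartite part containing all forbidden pairs to an arbitrary remainder. Like Cheng and Rosenbaum~\cite{CR}, we combine \textsc{Almost 2-SAT}, branching, and minimum cuts.

\begin{theorem}\label{thm:sep}
Given a separator $D$, \ASR{} can be solved in $\Oh^*(2^{|D|})$ time. If no separator is given, it can be solved in $\Oh^*(5.36^t)$ time.
\end{theorem}
\begin{proof}
For a coloring $\chi\colon A\to\{-1,0,1\}$, call an acceptable pair $\{a,b\}$ \emph{unbalanced} if $\chi(a)\ne-\chi(b)$. Call it \emph{irregular} if it is unbalanced, or if it lies in $P\cap M_1$ and $\chi(a)=\chi(b)=0$. The irregular pairs of any coloring form a separator: after their deletion, each component is properly colored with $\pm1$, or has color $0$ and contains no pair of $P\cap M_1$. Conversely, given $D$, color the bipartite components of $G-D$ properly with $\pm1$ and all other agents with $0$. Then all irregular pairs lie in $D$. Fix this coloring. The \emph{pattern} of a model of $\Phi$ consists of the values of $e^\uparrow$ and $e^\downarrow$ for all irregular pairs $e$.

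\paragraph{There are at most $2^{|D|}$ patterns.}
If $e\in P$ or $e\notin E^*$, then exactly one of $e^\uparrow$ and $e^\downarrow$ is true in every model, so $e$ contributes a factor of at most two. All other irregular pairs lie in the set $F$ of unbalanced pairs in $E^*$. It suffices to show that $F$ contributes a factor of at most $2^{|F|}$.

For an ordered pair $(a,b)$ with $\{a,b\}\in E^*$, let $y_{ab}$ be the truth value of $r(a)<\rk_a(b)$. By (C2) and (C3), $y_{ab}$ holds exactly if $r(b)>\rk_b(a)$. So $y_{ab}$ and $y_{ba}$ determine the pattern at $\{a,b\}$. Let $c$ be the first agent after $a$ in the list of $b$ with $\{b,c\}\in E^*$, and call $(b,c)$ the \emph{successor} of $(a,b)$. By (C1), $y_{ab}=\neg y_{bc}$ if $c$ exists, and $y_{ab}$ is false otherwise.

The successor map is injective, so it splits the ordered pairs into paths and cycles. On a path, the $y$-values are the same in all models. On a cycle, one value determines all others, and the length is even because $r_1$ satisfies (C1)--(C3). A cycle is a closed walk in $G$. It cannot have exactly one unbalanced step $(a,b)$, because the odd number of remaining steps would give $\chi(a)=-\chi(b)$. Thus each cycle that meets $F$ uses at least two of the $2|F|$ ordered pairs from $F$. There are therefore at most $|F|$ such cycles, as required.

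\paragraph{Solving the instance for one pattern.}
We list all patterns with polynomial delay by fixing their variables one at a time and testing satisfiability. Fix a pattern and add it to $\Phi$ as unit clauses. Each binary clause that an irregular pair $e$ contributes through (C2), (C3), or $P$ contains the variable of $e^\uparrow$ or of $e^\downarrow$. So it is satisfied or shrinks to a unit clause. The formula, and also the number of kept pairs, now splits into a part for the agents of color $0$ and a part for the other agents.

In the first part, $\alpha_1$ satisfies all binary clauses by (F2). Lemma~\ref{lem:prop}(i) and~(iii), with $S=\emptyset$, give a model that deviates from $\alpha_1$ only where all models do. This model is optimal.

In the second part, negate all variables of the agents of color $-1$. A binary clause on one agent has one positive and one negative literal, and this remains so. A clause from (C2) or (C3) had two literals of equal sign on agents of opposite colors, so now it also has one positive and one negative literal. All binary clauses are thus implications between variables. The objective is linear, since a model keeps $e$ exactly if $1-e^\uparrow-e^\downarrow=1$, and this expression is $0$ otherwise. After propagating the unit clauses, this is a maximum-weight closure problem, which one minimum cut solves~\cite{Picard}.

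\paragraph{Finding a separator.}
\textsc{Almost 2-SAT} asks for an assignment violating at most $h$ clauses of a 2-CNF formula, and it is solvable in $\Oh^*(2.3146^h)$ time~\cite{LNRRS}. Use variables $w_a^+$ and $w_a^-$ for $\chi(a)=1$ and $\chi(a)=-1$. Prevent both from being true by $h+1$ implication paths from $w_a^+$ to $\neg w_a^-$, each through its own new variable. For both orders of each acceptable pair, add $w_a^+\to w_b^-$ and $w_a^-\to w_b^+$. For each pair in $P\cap M_1$, add $w_a^+\vee w_a^-$ for its designated agent $a$.

A coloring violates one or two of the clauses of each irregular pair, and none of the clauses of the other pairs. Trying $h=0,1,2,\dots$ thus succeeds for some $h\le2t$ and yields a separator of size at most $2t$. The total time is $\Oh^*(2.3146^{2t}+2^{2t})\subseteq\Oh^*(5.36^t)$.
\end{proof}

Taking $D=P\cap M_1$ shows that Corollary~\ref{cor:sat} also applies to the base $2$ in the first bound.

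\section{Strongly Stable Roommates with Ties}

With ties, several stable matchings can share one rank function. We show that the choice among them can be made once, in advance. First, we need the set $E^*$.

\begin{lemma}[$\star$]\label{lem:pairs}
For \textsc{SR with Ties}, the set $E^*$ can be computed in $\Oh(nm)$ time.
\end{lemma}

\begin{theorem}\label{thm:ties}
With ties and strong stability, \ASR{} can be solved in $\Oh(nm+2^p\log n)$ time. Theorem~\ref{thm:vc}(a) also holds in this setting.
\end{theorem}
\begin{proof}
Form a graph in which each $\{a,b\}\in E^*$ is an edge between the vertices $(a,\rk_a(b))$ and $(b,\rk_b(a))$, and call its connected components \emph{blocks}. Let $r$ satisfy (C1)--(C3), and call a vertex $(a,i)$ \emph{active} if $r(a)=i$. By~\eqref{eq:tight}, each block is entirely active or entirely inactive. By (C1), each agent has exactly one active vertex. By Lemma~\ref{lem:rank} and (C2), the stable matchings with rank function $r$ are therefore exactly the unions of one perfect matching from each active block.

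A block $B$ is \emph{good} if its vertices belong to distinct agents and it has a perfect matching that contains all forced and no forbidden pairs of $B$. For each good block, fix such a matching $M_B$ with as many pairs of $M_1$ as possible. Maximum-weight perfect matching computations~\cite{DPS} find all these matchings in $\Oh(m\sqrt n\log n)$ total time. Reject if a forced pair lies outside $E^*$ or in a block that is not good.

From each block $B$ that is not good, select one pair. If $B$ is active for $r_1$, then $M_1$ induces a perfect matching of $B$. As $B$ has no forced pair, this matching contains a forbidden pair, and we select such a pair. Let $P'$ be the set of selected pairs. Then $P'\cap M_1\subseteq P\cap M_1$. Build $\Phi$ with $P'$ in place of $P$, and let $K:=M_1\cap\bigcup_B M_B$, which is a subset of $M_1\setminus P$.

The models of $\Phi$ are the functions satisfying (C1)--(C3) for which all blocks with forced pairs are active and all active blocks are good. These are exactly the rank functions of solutions. For such a function, a closest solution is the union of the matchings $M_B$ over the active blocks. Its pairs in $M_1$ are exactly the pairs of $K$ kept by the model. So (F1) holds, and (F2) holds with $P'$ in place of $P$. The proofs of Theorems~\ref{thm:main} and~\ref{thm:vc}(a) use only these properties, the size of $\Phi$, and $K\subseteq M_1\setminus P$. As $n^{3/2}\le nm$, the stated bounds follow.
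\end{proof}

\section{Conclusion}

With respect to the number of forbidden pairs in the given matching, adapting a stable roommates matching has the same exponential complexity as \DNF. With respect to the number of other pairs that may be broken, it has the same exponential complexity as \VC. These equivalences are unconditional, but the optimality of the base $2$ rests on the hardness of \CNF{} with unbounded clause length.

Two gaps remain. First, we do not reach the ideal running time $\Oh(m+2^p)$. Besides the factor $\log n$, the term $2^{p/3}n$ can dominate when $m<n^{3/2}$, and removing it calls for a better algorithm for Lemma~\ref{lem:cube}. Second, we obtain the base $2$ for the parameter $t$ only if a minimum separator is given. We leave open whether $\Oh^*(2^t)$ time is possible without one.

\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}
\bibitem{APT} B.~Aspvall, M.~F. Plass, and R.~E. Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. \emph{Inf. Process. Lett.}, 1979.
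\bibitem{BH} N.~Boehmer and K.~Heeger. Adapting stable matchings to forced and forbidden pairs. In \emph{AAMAS}, 2023. arXiv:2204.10040.
\bibitem{BCKLN} R.~Bredereck, J.~Chen, D.~Knop, J.~Luo, and R.~Niedermeier. Adapting stable matchings to evolving preferences. In \emph{AAAI}, 2020. arXiv:1907.01375.
\bibitem{CR} C.~T. Cheng and W.~Rosenbaum. Bridging the gap between stable marriage and stable roommates: A parameterized algorithm for optimal stable matchings. arXiv:2603.26943, 2026.
\bibitem{Ant} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Manuscript, October 2026.
\bibitem{CIM} \'A.~Cseh, R.~W. Irving, and D.~F. Manlove. The stable roommates problem with short lists. \emph{Theory Comput. Syst.}, 2019.
\bibitem{CM} \'A.~Cseh and D.~F. Manlove. Stable marriage and roommates problems with restricted edges: Complexity and approximability. \emph{Discrete Optim.}, 2016.
\bibitem{DM} B.~C. Dean and S.~Munshi. Faster algorithms for stable allocation problems. \emph{Algorithmica}, 2010.
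\bibitem{DvM} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM}, 2014.
\bibitem{Dias} V.~M.~F. Dias, G.~D. da Fonseca, C.~M.~H. de Figueiredo, and J.~L. Szwarcfiter. The stable marriage problem with restricted pairs. \emph{Theor. Comput. Sci.}, 2003.
\bibitem{DPS} R.~Duan, S.~Pettie, and H.-H. Su. Scaling algorithms for weighted matching in general graphs. \emph{ACM Trans. Algorithms}, 2018.
\bibitem{Feder92} T.~Feder. A new fixed point approach for stable networks and stable marriages. \emph{J. Comput. Syst. Sci.}, 1992.
\bibitem{Feder94} T.~Feder. Network flow and 2-satisfiability. \emph{Algorithmica}, 1994.
\bibitem{FIM} T.~Fleiner, R.~W. Irving, and D.~F. Manlove. Efficient algorithms for generalized stable marriage and roommates problems. \emph{Theor. Comput. Sci.}, 2007.
\bibitem{GS} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{Amer. Math. Monthly}, 1962.
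\bibitem{Gusfield} D.~Gusfield. Three fast algorithms for four problems in stable marriage. \emph{SIAM J. Comput.}, 1987.
\bibitem{GI} D.~Gusfield and R.~W. Irving. \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press, 1989.
\bibitem{GP} D.~Gusfield and L.~Pitt. A bounded approximation for the minimum cost 2-SAT problem. \emph{Algorithmica}, 1992.
\bibitem{HN} D.~G. Harris and N.~S. Narayanaswamy. A faster algorithm for vertex cover parameterized by solution size. In \emph{STACS}, 2024.
\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 2001.
\bibitem{JOI} Japanese Olympiad in Informatics. Snake Escaping. Final round task, 2018.
\bibitem{KPSXZ} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.
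\bibitem{Kunysz} A.~Kunysz. The strongly stable roommates problem. In \emph{ESA}, 2016.
\bibitem{KPG} A.~Kunysz, K.~Paluch, and P.~Ghosal. Characterisation of strongly stable matchings. In \emph{SODA}, 2016. arXiv:1506.00677.
\bibitem{LNRRS} D.~Lokshtanov, N.~S. Narayanaswamy, V.~Raman, M.~S. Ramanujan, and S.~Saurabh. Faster parameterized algorithms using linear programming. \emph{ACM Trans. Algorithms}, 2014.
\bibitem{Manlove} D.~F. Manlove. The structure of stable marriage with indifference. \emph{Discrete Appl. Math.}, 2002.
\bibitem{MNRS} N.~Misra, N.~S. Narayanaswamy, V.~Raman, and B.~S. Shankar. Solving min ones 2-SAT as fast as vertex cover. \emph{Theor. Comput. Sci.}, 2013.
\bibitem{NT} G.~L. Nemhauser and L.~E. Trotter. Vertex packings: Structural properties and algorithms. \emph{Math. Program.}, 1975.
\bibitem{OAI} OpenAI. Preprint claiming a refutation of the Exponential Time Hypothesis, October 2026.
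\bibitem{Picard} J.-C. Picard. Maximal closure of a graph and applications to combinatorial problems. \emph{Manage. Sci.}, 1976.
\bibitem{Yates} F.~Yates. \emph{The Design and Analysis of Factorial Experiments}. Imperial Bureau of Soil Science, 1937.
\bibitem{Ye} L.~Ye. Improved depth-2 linear circuits for disjointness via quenched Lyapunov exponents. arXiv:2603.15565, 2026.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:pairs}}

We work in the double instance, where all stable matchings are complete. Associate with each stable matching the vector of the men's ranks. We use two known results. These vectors are closed under componentwise minimum and maximum~\cite{Manlove}. Moreover, one can compute in $\Oh(nm)$ time stable matchings $N_0,\dots,N_s$ whose vectors form a maximal increasing chain from the least to the greatest vector~\cite{KPG}. Here $s=\Oh(m)$, since the sum of the ranks increases along the chain.

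A pair is \emph{tight} for $N_i$ if each of its agents is indifferent between the other agent and its partner in $N_i$. By Lemma~\ref{lem:opp}, a stable pair is tight as soon as one of its agents is indifferent. Let $F_0$ be the set of pairs that are tight for $N_0$. For $i\ge1$, let $F_i$ be the set of pairs that are tight for $N_i$ and whose man has different ranks in $N_{i-1}$ and $N_i$. We claim that a pair is stable exactly if, for some $i$, it lies in $N_i$ or on an $N_i$-alternating cycle within $F_i$.

Switching $N_i$ along such a cycle preserves all ranks, and hence stability. Conversely, let a stable matching $N$ match the man $u$ to $w$. Some $N_i$ gives $u$ the rank $\rk_u(w)$. Otherwise, the chain jumps over this rank between some $N_i$ and $N_{i+1}$, and the componentwise median of the vectors of $N_i$, $N$, and $N_{i+1}$ lies strictly between those of $N_i$ and $N_{i+1}$, contradicting maximality.

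Take the first such $i$, suppose that $\{u,w\}\notin N_i$, and let $C$ be the cycle of $N\triangle N_i$ through $\{u,w\}$. All pairs on $C$ are stable. By Lemma~\ref{lem:opp}, indifference between $N$ and $N_i$ spreads from $u$ around~$C$, so all these pairs are tight for $N_i$. If $i\ge1$ and some man on $C$ had the same rank in $N_{i-1}$ as in $N_i$, then tightness for $N_{i-1}$ would spread around $C$ to $\{u,w\}$, contradicting the choice of $i$. So $C\subseteq F_i$, which proves the claim.

The men's ranks never decrease along the chain, so each pair has to be inspected for at most one set $F_i$. All these sets can thus be found in $\Oh(nm)$ time. One computation of strongly connected components finds the pairs on $N_i$-alternating cycles within $F_i$ in $\Oh(n+|F_i|)$ time. Summing over $i$ gives $\Oh(nm)$. \qed

\end{document}
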